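\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\rat}{{\mathbb Q}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\ereal}{\overline{\mathbb R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bigabs}[1]{\bigl\lvert #1\bigr\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
\newcommand{\Sum}{\mathrm{sum}}
\newcommand{\weight}{\mathsf{wt}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\jsr}{\mathsf{jsr}}
\newcommand{\ok}{\checkmark}
\newcommand{\ko}{$\times$}

\title{Alternating Mean-Payoff Automaton Expressions\\ in Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
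\maketitle

\begin{abstract}
A mean-payoff automaton maps each infinite word to a long-run average of
weights. Mean-payoff automaton expressions combine such automata by max, min
and sum. When the automata are deterministic, Chatterjee, Doyen, Edelsbrunner,
Henzinger and Rannou solved emptiness, universality, inclusion, equivalence and
distance in 4EXPTIME, and Velner lowered the bound to PSPACE. When the automata
are nondeterministic or alternating, inclusion is undecidable.

We extend the polynomial-space bound beyond deterministic automata in two ways.
For expressions over \emph{arbitrary} alternating automata, the distance can be
computed to any precision $\eps$, in space polynomial in the size of the
expressions and in $\log(1/\eps)$, and the gap versions of the four decision
problems are PSPACE-complete. For expressions over \emph{polynomially
ambiguous} alternating automata, which are strictly more expressive than those
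over deterministic automata, all five problems can be solved exactly in
polynomial space. Both results rest on a scaling theorem for finite words. The
same theorem lowers the complexity of approximating the joint spectral radius
of max-plus matrices from EXPSPACE to PSPACE.
\end{abstract}

\section{Introduction}\label{sec:intro}

A quantitative language $L$ gives each behavior $w$ of a system a real value
$L(w)$, such as its average energy use. The questions of automata theory then
become questions about extreme values. Emptiness asks whether some word reaches
a threshold, and universality whether all words do. Inclusion asks whether one
language is pointwise below another, and equivalence whether the two are equal.
The distance $\sup_w \abs{L_1(w)-L_2(w)}$ tells by how much equivalence fails.

\emph{Mean-payoff automata} define quantitative languages by long-run averages
of transition weights. They can be deterministic,
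nondeterministic~\cite{CDH08}, or alternating~\cite{CDH09}. None of these
classes is \emph{robust}, that is, closed under max, min, sum and numerical
complement. For the last two, universality, inclusion and equivalence are also
undecidable~\cite{DDGRT10,CDEHR10}.

Chatterjee, Doyen, Edelsbrunner, Henzinger and Rannou~\cite{CDEHR10} obtained a
robust class by closing the deterministic automata under max, min and sum.
Their main theorem solves the four decision problems and computes the distance
for these \emph{mean-payoff automaton expressions} in 4EXPTIME.
Velner~\cite{Vel12} proved that polynomial space suffices and that the decision
problems are PSPACE-complete. The complexity of this class is thus settled, but
its scope is narrow: a nondeterministic automaton with three states is already
at distance at least $1/2$ from every such expression
(Section~\ref{sec:power}).

In this paper, we allow alternating automata inside expressions. The resulting
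class is robust and contains all the classes above. We prove the following (see
Table~\ref{tab:results}).
\begin{enumerate}
\item[(a)] For all such expressions, the supremum, the infimum and the distance
can be computed up to an additive error $\eps$ in polynomial space, with $\eps$
written in binary. The gap versions of the four decision problems are
PSPACE-complete (Theorem~\ref{thm:approx}). To our knowledge, no algorithm of
any complexity was known for approximating the distance between two
nondeterministic mean-payoff automata.
\item[(b)] If the automata are polynomially ambiguous, then the four exact
decision problems are PSPACE-complete, and the exact distance can be computed
in polynomial space (Theorem~\ref{thm:exact}). This class is robust and
strictly contains the class of~\cite{CDEHR10,Vel12}
(Theorem~\ref{thm:power}), so the upper bounds of both papers are special
cases.
\item[(c)] The joint spectral radius of a finite set of max-plus matrices can
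be approximated in polynomial space (Corollary~\ref{cor:jsr}). This problem was
known to be PSPACE-hard and in EXPSPACE~\cite{DGM17}.
\end{enumerate}
By the undecidability results, neither the error in~(a) nor the ambiguity
hypothesis in~(b) can be dropped.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & \,Robust\, & Exact inclusion & \,Inclusion with a gap\, \\
\hline
\,Nondeterministic automata & \ko & undecidable & {\bf in PSPACE} \\
\hline
\,Alternating automata & \ko & undecidable & {\bf in PSPACE} \\
\hline
\,Deterministic expressions~\cite{CDEHR10,Vel12} & \ok & PSPACE-complete & PSPACE-complete \\
\hline
\,Polyn.\ ambiguous expressions\, & \ok & \,{\bf PSPACE-complete}\, & {\bf PSPACE-complete} \\
\hline
\,Alternating expressions & \ok & undecidable & {\bf PSPACE-complete} \\
\hline
\end{tabular}
\end{center}
\caption{Robustness and complexity of inclusion. Bold entries are proved in
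this paper. The upper bounds also hold for emptiness, universality, equivalence
and distance.\label{tab:results}}
\end{table}

The algorithms of~\cite{CDEHR10,Vel12} analyze the cycles of a product
automaton. With unrestricted branching, a word can have uncountably many runs,
and a finite product cannot follow them all. Our approach works with the
operator that a finite word induces on vectors of payoffs.

First, we show that this operator can be rescaled. If a long word maps $x$ to
$y$, then some word about $\lambda$ times as long maps $\lambda x$ to about
$\lambda y$. This holds as soon as both lengths exceed a bound that is singly
exponential in the number of states and polynomial in $1/\eps$. Hence one
exponential length represents all larger lengths.

Second, we cut an infinite word into blocks of geometrically growing length,
and certify a lower bound on its value by payoff vectors at the block
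boundaries. After division by the block length and rounding, these vectors have
polynomially many bits. By rescaling, the existence of a block between two
given vectors can be tested at one fixed length. The search for a word then
becomes a search for a cycle in a graph of exponential size. Exact values are
recovered from approximate ones by a bound on denominators. The longer proofs
are in the appendix.

\smallskip\noindent{\em Related works.}
Besides~\cite{CDEHR10,Vel12}, the closest work is that of Colcombet and
Daviaud~\cite{CD16}, who showed that min-plus automata on \emph{finite} words
can be compared approximately. The idea of approximating tropical products
relative to their length, in order to avoid undecidability, is theirs. Daviaud,
Guillon and Merlet~\cite{DGM17} applied their result to the joint spectral
radius, with space exponential in the input and in $1/\eps$. Our scaling
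theorem has a different proof, covers alternation, and gives polynomial space.
We do not treat the multiplicative comparison problem of~\cite{CD16}. On finite
words, exact comparison is undecidable already for polynomially ambiguous
automata~\cite{DGM17}, in contrast with~(b). Mean-payoff games with partial
observation, and decidable subclasses of them, are studied
in~\cite{DDGRT10,HPPR18}.

We adapt several known techniques. The induction on the number of widely
separated coordinates is in the spirit of Rackoff~\cite{Rac78}, and it uses the
rounding argument of Beck and Fiala~\cite{BF81}. Our certificates use the
breakpoints of Miyano and Hayashi~\cite{MH84}, the width argument of Kupferman
and Vardi~\cite{KV01}, and the analysis of mean-payoff conditions on infinite
arenas through energy conditions, as in Ohlmann and Skrzypczak~\cite{OS24}. The
bound on denominators extends Velner's bound for deterministic
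expressions~\cite{Vel12}, and uses the vector set of~\cite{CDEHR10}.

\section{Alternating Mean-Payoff Automaton Expressions}\label{sec:def}

\noindent{\bf Alternating automata.}
An \emph{alternating automaton} is a tuple
$A=\langle Q,q_I,\Sigma,\delta,\weight\rangle$ with a finite set $Q$ of states,
an initial state $q_I$, and a finite alphabet $\Sigma$. For $q\in Q$ and
$a\in\Sigma$, the formula $\delta(q,a)$ is built from states by $\vee$ and
$\wedge$, without constants. A \emph{transition} is a triple $(q,a,q')$ such
that $q'$ occurs in $\delta(q,a)$, and $\weight$ gives each transition a
rational weight. All numbers are written in binary. The automaton is
\emph{nondeterministic} if $\wedge$ does not occur, and \emph{deterministic} if
every formula is a single state.

A \emph{run} over $w\in\Sigma^\omega$ is an infinite path of transitions that
starts in $q_I$ and is labelled by~$w$. We call $A$ \emph{polynomially
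ambiguous} if, for every state $q$ and finite word $u$, at most one path from
$q$ to $q$ is labelled by $u$. When all states are reachable, this is
equivalent to a polynomial bound on the number of paths over a word of given
length~\cite{WS91}. Deterministic automata are polynomially ambiguous.

\smallskip\noindent{\bf Quantitative languages.}
A \emph{mean-payoff automaton} is an alternating automaton with a value
function $\Val\in\{\LimInfAvg,\LimSupAvg\}$. The value of a run with weights
$v_0v_1\dots$ is, respectively, the $\liminf$ or the $\limsup$ of
$\frac1t\sum_{i<t}v_i$. A word $w$ defines a game between two players. In state
$q$, with next letter $a$, player Max chooses a set of states that occur in
$\delta(q,a)$ and that satisfies this formula. Player Min chooses the next
state from that set. The outcome is a run over $w$. As in~\cite{CDH09}, we let
\[
L_A(w)=\sup_{\sigma}\ \inf\{\Val(\pi)\mid \pi \text{ is an outcome of }\sigma\},
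\]
where $\sigma$ ranges over the strategies of Max.

\smallskip\noindent{\bf Expressions.}
An \emph{alternating expression} is generated by
\[
E ::= A \mid \max(E,E)\mid \min(E,E)\mid \Sum(E,E),
\]
where $A$ ranges over the mean-payoff automata on a common alphabet. Its
language $L_E$ is defined pointwise. An expression is \emph{polynomially
ambiguous}, or \emph{deterministic}, if all its automata are. The deterministic
expressions are those of~\cite{CDEHR10,Vel12}.

The \emph{dual} of $A$ is obtained by exchanging $\vee$ with $\wedge$,
exchanging $\LimInfAvg$ with $\LimSupAvg$, and negating the weights. It has the
same transitions as $A$, and it defines $-L_A$ because games with Borel
objectives are determined~\cite{Mar75}. Dualizing all automata of $E$ and
exchanging $\max$ with $\min$ gives an expression $-E$ for $-L_E$. Hence all
three classes of expressions are robust. We write $E-E'$ for $\Sum(E,-E')$.

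\smallskip\noindent{\bf Decision problems and distance.}
Let $E,E'$ be expressions and $\nu\in\rat$. \emph{Emptiness} asks whether
$L_E(w)\geq\nu$ for some $w$, and \emph{universality} whether this holds for
all $w$. \emph{Inclusion} asks whether $\sup_w L_{E-E'}(w)\leq 0$. The
\emph{distance} is $\sup_w\abs{L_{E-E'}(w)}$, and \emph{equivalence} asks
whether it is $0$. In the \emph{gap version} of a problem, the input also
contains a rational $\eps>0$. It is promised that either the answer is
positive, or the relevant supremum or infimum misses its threshold by more than
$\eps$.

\section{Scaling Finite Words}\label{sec:scaling}

In this section, $A$ is an alternating automaton with $n$ states and weights in
$[-1,1]$. Let $\ereal=\real\cup\{-\infty,+\infty\}$. Operations and comparisons
on vectors are coordinatewise, and $\norm{\cdot}$ is the maximum norm. For
vectors with infinite entries, $\norm{x-y}\leq\gamma$ means that
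$x\leq y+\gamma$ and $y\leq x+\gamma$.

For a letter $a$ and $x\in\ereal^Q$, let $\Phi_a(x)(q)$ be the value of the
formula $\delta(q,a)$ when $\vee$ is read as $\max$, $\wedge$ as $\min$, and
$q'$ as $\weight(q,a,q')+x(q')$. For $u=a_1\cdots a_t$, let
$\Phi_u=\Phi_{a_1}\circ\dots\circ\Phi_{a_t}$. By backward induction,
$\Phi_u(x)(q)$ is the value of the finite game on $u$ from $q$ whose payoff is
the total weight plus the entry of $x$ at the last state. Both players have
optimal strategies in this game.

Moving the additions inwards shows that $\Phi_u(x)(q)$ is a max-min
combination, not depending on $x$, of \emph{terms} $r+x(q')$ with
$\abs r\leq\abs u$. Comparing terms gives the following facts.
\begin{enumerate}
\item[(F1)] $\Phi_u$ is monotone and continuous, and commutes with adding a
real constant. Hence $\norm{x-y}\leq\gamma$ implies
$\norm{\Phi_u(x)-\Phi_u(y)}\leq\gamma$.
\item[(F2)] Every entry of $\Phi_u(x)$ is within $\abs u$ of some entry of $x$.
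\item[(F3)] $\norm{\Phi_u(\lambda x)-\lambda\Phi_u(x)}\leq\abs{\lambda-1}\cdot\abs u$
for all $\lambda>0$.
\item[(F4)] $\Phi_u(\min(c,x))\geq\min(c-\abs u,\Phi_u(x))$ for all $c\in\real$.
\end{enumerate}
For $\lambda>0$, a word $v$ is a \emph{$\lambda$-copy of $u$ at $x$ with error
$\gamma$} if
\[
\norm{\Phi_v(\lambda x)-\lambda\Phi_u(x)}\leq\gamma
\qquad\text{and}\qquad
\bigabs{\abs v-\lambda\abs u}\leq\gamma .
\]

\begin{example}
Repeating a word does not in general give a good copy. Let
$\delta(q_1,\cdot)=q_1\vee q_2$ and $\delta(q_2,\cdot)=q_2$. Give weight $1$ to
the $a$-transitions from $q_1$ and to the $b$-transition from $q_2$, and weight
$0$ to all others. For $u=a^tb^t$ we have $\Phi_u(0)=(2t,t)$, but
$\Phi_{uu}(0)=(3t,2t)$. An exact $2$-copy at $0$ is $a^{2t}b^{2t}$, which is
obtained by repeating short factors of $u$ in place.
\end{example}

A factor can be repeated or deleted safely when the entries of the current
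vector form tight groups that are far apart, and the factor only translates
each group. To state this, let $[k]=\{1,\dots,k\}$. For $z\in\real^k$ and
$c:Q\to[k]$, let $z\circ c$ be the vector $q\mapsto z_{c(q)}$. Let
$\gap(z)=\min_{j<k}(z_{j+1}-z_j)$, which is $+\infty$ if $k=1$.

\begin{lemma}[Shift Lemma]\label{lem:shift}
Let $v$ be a finite word, $c,c':Q\to[k]$, $d\in\real^k$, and $\gamma\geq0$. If
\[
\norm{\Phi_v(z\circ c)-(z+d)\circ c'}\leq\gamma
\]
holds for one $z$ with $\gap(z)>2\abs v+\gamma+\norm d$, then it holds for
every $z$ with $\gap(z)>2\abs v$.
\end{lemma}

\begin{proof}
If $\gap(z)>2\abs v$, then the terms $r+z_{c(q')}$ compare as the pairs
$(c(q'),r)$ do in the lexicographic order. Hence
$\Phi_v(z\circ c)(q)=r_q+z_{c''(q)}$, where $c''(q)$ and $r_q$ do not depend on
$z$, and $\abs{r_q}\leq\abs v$. For the given $z$ we get
$\abs{z_{c''(q)}-z_{c'(q)}}\leq\abs v+\gamma+\norm d<\gap(z)$, so $c''=c'$. The
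inequality therefore says that $\abs{r_q-d_{c'(q)}}\leq\gamma$ for all $q$,
which does not involve $z$.
\qed
\end{proof}

Along a word, the groups need not stay tight. However, whenever one of $k$
groups is not tight, the vector has $k+1$ entries that are far apart at a
smaller scale. A downward induction on $k$ turns this observation into the next
lemma.

\begin{lemma}\label{lem:step}
Let $p\geq 800n^2$ be an integer and $\frac12\leq\lambda\leq2$. Every finite
word $u$ has, at every $x\in\real^Q$, a $\lambda$-copy with error
$400n^2\abs u/p+(p^2n^n)^n$.
\end{lemma}

For a suitable $p$, the relative error decreases as a power of $\abs u$. The
errors of repeated doubling or halving are thus summable, and we obtain copies
for arbitrary factors.

\begin{theorem}[Scaling Theorem]\label{thm:scaling}
Let $0<\eps\leq1$ and $N(n,\eps)=(2^{15}n^{n+3}/\eps)^{4n}$. If $\abs u$ and
$\lambda\abs u$ are both at least $N(n,\eps)$, then $u$ has, at every
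$x\in\ereal^Q$, a $\lambda$-copy with error $\eps\lambda\abs u$.
\end{theorem}

\section{Certificates for Infinite Words}\label{sec:cert}

Subsection~\ref{sub:cert} defines certificates which show that the value of a
word is not much below~$0$. Subsection~\ref{sub:search} shows how to search for
them.

\subsection{Claims and certificates}\label{sub:cert}

Let $A$ be a mean-payoff automaton with $n$ states and weights in $[-1,1]$. Fix
integers $K\geq12$ and $\ell_0\geq K$, and let
\[
\eta=1/K,\qquad \rho=1+\eta,\qquad \ell_i=\rho^i\ell_0,\qquad \tau_i=K\ell_i .
\]
Note that $\tau_{i+1}=\tau_i+\ell_i$. A \emph{claim} is a pair $(y,x)$ of
vectors in $\ereal^Q$. A finite word $u$ \emph{realizes} it \emph{at scale $T$
with tolerance $\gamma$} if
\[
\bigabs{\abs u-T}\leq\gamma T
\qquad\text{and}\qquad
Ty\leq\Phi_u(\rho Tx)+\gamma T .
\]

\begin{lemma}\label{lem:transfer}
Let $T,T'\geq2N(n,\eta)$ and $\gamma\leq\frac12$. If a claim can be realized at
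scale $T$ with tolerance $\gamma$, then it can be realized at scale $T'$ with
tolerance $\gamma+2\eta$.
\end{lemma}

\begin{proof}
Let $u$ realize $(y,x)$ at scale $T$, and let $\lambda=T'/T$. Then
$\abs u\geq T/2$ and $T'/2\leq\lambda\abs u\leq2T'$. By
Theorem~\ref{thm:scaling}, $u$ has a $\lambda$-copy at $\rho Tx$ with error
$2\eta T'$. This copy is the required word.
\qed
\end{proof}

A \emph{track} is a sequence $(y_i,x_i)_{i\geq0}$ of claims. A
\emph{certificate} consists of an infinite set of indices, called
\emph{checkpoints}, and of tracks that obey the following rules for all $i$ and
$q$.

\smallskip\noindent{\bf Certificates for $\LimSupAvg$.}
There is one track.
\begin{enumerate}
\item[(S1)] $y_0(q_I)>-\infty$, and $x_i(q)>-\infty$ implies $y_{i+1}(q)>-\infty$.
\item[(S2)] If $i$ is not a checkpoint, then $x_i\leq\max(0,y_{i+1})$.
\item[(S3)] If $i$ is a checkpoint, then $x_i\leq0$ and $y_{i+1}\in\{-\infty,K\}^Q$.
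\end{enumerate}
These rules let Max bring the total weight up to about $0$ between any two
checkpoints.

\smallskip\noindent{\bf Certificates for $\LimInfAvg$.}
There are $2n$ tracks $(y^j_i,x^j_i)_{i\geq0}$, for $j\in[2n]$.
\begin{enumerate}
\item[(I1)] $y^{2n}_0(q_I)>-\infty$, and all finite entries of all $y^j_i$ are
at most $0$.
\item[(I2)] If $i$ is a checkpoint and $x^j_i(q)=+\infty$, then $j>1$ and
$y^{j-1}_{i+1}(q)>-\infty$.
\item[(I3)] In all other cases, $x^j_i(q)\leq y^j_{i+1}(q)$.
\end{enumerate}
Here a finite entry bounds how much weight Max can still lose on the current
track. An entry $+\infty$ promises a move to a lower track at the next
checkpoint.

\smallskip
A factorization $w=u_0u_1\cdots$ \emph{realizes} a certificate with tolerance
$\gamma$ if each block $u_i$ realizes the $i$-th claim of every track at scale
$\ell_i$ with tolerance $\gamma$. A claim or a certificate is \emph{discrete}
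if all its finite entries lie in $\eta\zed\cap[-2K,K]$.

\begin{lemma}[Soundness]\label{lem:sound}
If a factorization of $w$ realizes a certificate with tolerance $\gamma$, where
$\eta\leq\gamma\leq\frac12$, then $L_A(w)\geq-5\gamma$.
\end{lemma}

\begin{lemma}[Completeness]\label{lem:complete}
If $L_A(w)>2\eta$, then the factorization of $w$ with
$\abs{u_i}=\lfloor\ell_i\rfloor$ realizes a discrete certificate with tolerance
$2\eta$.
\end{lemma}

\subsection{Searching for certificates}\label{sub:search}

The factorization in Lemma~\ref{lem:complete} does not depend on the automaton.
We can therefore treat several automata at once.

\begin{theorem}\label{thm:threshold}
There is a polynomial-space algorithm that, given mean-payoff automata
$A_1,\dots,A_d$ and rationals $\nu_1,\dots,\nu_d$ and $\eps>0$,
\begin{enumerate}
\item[(a)] accepts if some word $w$ satisfies $L_{A_k}(w)\geq\nu_k$ for all $k$, and
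\item[(b)] accepts only if some word $w$ satisfies $L_{A_k}(w)\geq\nu_k-\eps$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Add $\eps/2-\nu_k$ to all weights of $A_k$. Let $W$ be the maximum of $\eps$
and the absolute values of the new weights. Divide all weights by $W$, call the
resulting automata $A'_k$, and let $K=\lceil60W/\eps\rceil$. Then
$30\eta\leq\eps/(2W)$. So it suffices to accept if some word has value greater
than $2\eta$ in all $A'_k$, and only if some word has value at least $-30\eta$
in all $A'_k$.

Let $B$ be the disjoint union of copies of the $A'_k$, with one copy for each
track. A claim for $B$ is a tuple of claims, one per track, and a word realizes
it iff it realizes every component. Let $\ell_0=2N(m,\eta)$, where $m$ is the
number of states of $B$. Call a discrete claim for $B$ \emph{feasible} if it
can be realized at scale $\ell_0$ with tolerance $4\eta$. The algorithm accepts
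iff some infinite sequence of feasible claims, with a choice of checkpoints for
each $k$, forms a certificate for every $A'_k$.

Suppose that some word has value greater than $2\eta$ in all $A'_k$.
Lemma~\ref{lem:complete} gives discrete certificates whose $i$-th claims are
realized by one common word at scale $\ell_i$ with tolerance $2\eta$. By
Lemma~\ref{lem:transfer} applied to $B$, the resulting claims for $B$ are
feasible, and the algorithm accepts. Conversely, suppose that it accepts. By
Lemma~\ref{lem:transfer}, the $i$-th claim is realized at scale $\ell_i$ with
tolerance $6\eta$ by some word $u_i$. By Lemma~\ref{lem:sound}, the word
$u_0u_1\cdots$ has value at least $-30\eta$ in all $A'_k$.

It remains to bound the space. Discrete claims have polynomially many bits, and
so has $\ell_0$. To test feasibility of $(y,x)$, guess a word from right to
left, keeping only $\abs v$ and $\Phi_v(\rho\ell_0x)$ for the current suffix
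$v$. The finite entries of this vector have magnitude $O(K\ell_0)$ and a fixed
common denominator with polynomially many bits. Now consider the graph whose
vertices are the feasible claims, each with one checkpoint bit per automaton.
The rules constrain only the first vertex, single vertices, and pairs of
consecutive vertices, and they do not depend on $i$. So the algorithm has to
find a reachable cycle on which every bit is set at least once, and it can
guess such a cycle vertex by vertex. By Savitch's theorem, both searches take
deterministic polynomial space.
\qed
\end{proof}

\section{Expressions can be Compared in Polynomial Space}\label{sec:main}

\paragraph{Approximate comparison.}
An expression is a monotone Lipschitz function of its automata, so
Theorem~\ref{thm:threshold} is enough to locate its supremum.

\begin{theorem}\label{thm:approx}
Given alternating expressions $E,E'$ and a rational $\eps>0$ in binary, the
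numbers $\sup_wL_E(w)$ and $\inf_wL_E(w)$ and the distance between $L_E$ and
$L_{E'}$ can be computed up to an additive error $\eps$ in polynomial space.
The gap versions of emptiness, universality, inclusion and equivalence are
PSPACE-complete.
\end{theorem}

\begin{proof}
Let $A_1,\dots,A_d$ be the occurrences of automata in $E$, let $W$ be the
largest absolute value of a weight, and let $\kappa=\eps/d$. We have
$L_E=g(L_{A_1},\dots,L_{A_d})$, where $g$ is monotone and
$g(\nu-\kappa)\geq g(\nu)-\eps$ for all $\nu\in\real^d$. Run the algorithm of
Theorem~\ref{thm:threshold}, with precision $\kappa$, on each
$\nu\in(\kappa\zed)^d$ with $\norm\nu\leq W+\kappa$. Return the largest
$g(\nu)$ over the accepted $\nu$.

For each word $w$, rounding its values down gives an accepted $\nu$ with
$g(\nu)\geq L_E(w)-\eps$. For each accepted $\nu$, there is a word $w$ with
$L_E(w)\geq g(\nu)-\eps$. So the result is within $\eps$ of $\sup L_E$. The
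infimum is $-\sup L_{-E}$, and the distance is
$\max(\sup L_{E-E'},\sup L_{E'-E})$. Computing these numbers with error
$\eps/3$ solves the gap problems.

For the exact problems, hardness is due to Velner~\cite{Vel12}. The following
standard reduction shows that it persists with a constant gap. It is
PSPACE-hard to decide whether deterministic finite automata $D_1,\dots,D_d$
accept a common word~\cite{Koz77}. Add a letter $\#$ that leads from the
accepting states of $D_k$ to a sink with loops of weight $1$, and from the
other states to a second sink. All other weights are $0$. The minimum $E$ of
these automata takes only the values $0$ and $1$, and it takes the value $1$
iff a common word exists. So the four problems are hard for $\eps=1/2$: use $E$
with threshold $1$, use $-E$ with threshold $0$, and compare $E$ with the
constant $0$.
\qed
\end{proof}

The value of a blind mean-payoff game~\cite{DDGRT10} is $\sup_wL_A(w)$ for an
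automaton $A$ that uses only $\wedge$. It can thus be approximated in
polynomial space, although it is undecidable whether it is positive.

\paragraph{Exact comparison.}
A polynomially ambiguous automaton can have infinitely many runs over a word,
but these runs have few different tails. Call two runs over the same word
\emph{equivalent} if they coincide from some position on. Equivalent runs have
the same value.

\begin{lemma}\label{lem:tails}
Let $A$ be polynomially ambiguous with $n$ states, and let $w\in\Sigma^\omega$.
Two runs over $w$ that are in the same state at infinitely many positions are
equivalent. The runs over $w$ form at most $n$ equivalence classes.
\end{lemma}

\begin{proof}
Infinitely many of the meetings take place in one state $q$. Between two of
these, both runs follow a path from $q$ to $q$ with the same label, and hence
the same path. It follows that finitely many pairwise inequivalent runs are in
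pairwise different states at all late positions, so there are at most $n$ of
them.
\qed
\end{proof}

Guessing one run for each tail leads to a finite weighted graph of exponential
size, and to the following bound.

\begin{lemma}\label{lem:rational}
There is a polynomial $P$ such that, for every polynomially ambiguous
expression $E$ of size $s$, the supremum of $L_E$ is attained and is a rational
number with denominator at most $2^{P(s)}$.
\end{lemma}

\begin{theorem}\label{thm:exact}
For polynomially ambiguous expressions, emptiness, universality, inclusion and
equivalence are PSPACE-complete, and the distance is a rational number that can
be computed in polynomial space.
\end{theorem}

\begin{proof}
Let $D=2^{P(s)}$. Distinct rationals with denominators at most $D$ differ by at
least $1/D^2$. By Theorem~\ref{thm:approx}, we compute $\sup L_E$ with error
$1/(3D^2)$. We then find its exact value by trying all denominators up to $D$.
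Since the supremum is attained, emptiness asks whether $\sup L_E\geq\nu$. The
other problems are answered by the suprema of $-E$, $E-E'$ and $E'-E$, which
are again polynomially ambiguous. The reduction in the proof of
Theorem~\ref{thm:approx} produces deterministic expressions, and gives
hardness.
\qed
\end{proof}

\paragraph{Comparison with~\cite{DGM17}.}
Let $\mathcal M$ be a finite set of $n\times n$ matrices over
$\rat\cup\{-\infty\}$. For $u\in\mathcal M^+$, let $\mu(u)$ be the largest
entry of the max-plus product of $u$. The \emph{joint spectral radius}
of~\cite{DGM17}, also called the lower spectral radius, is
$\jsr(\mathcal M)=\inf_u\mu(u)/\abs u$. That paper shows that it is not
computable exactly, and that approximating it is PSPACE-hard and in EXPSPACE.
The Scaling Theorem closes this gap.

\begin{corollary}\label{cor:jsr}
Given $\mathcal M$ and $\eps>0$ in binary, one can in polynomial space decide
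whether $\jsr(\mathcal M)=-\infty$, and otherwise compute it up to an additive
error $\eps$.
\end{corollary}

\section{Expressive Power}\label{sec:power}

We check that Theorems~\ref{thm:approx} and~\ref{thm:exact} cover languages
that deterministic expressions cannot define, even approximately. The example
and the argument are those used in~\cite{CDEHR10} to separate nondeterministic
automata from deterministic expressions. We only add the observations on
ambiguity and distance.

\begin{theorem}\label{thm:power}
Some polynomially ambiguous nondeterministic automaton with three states is at
distance at least $1/2$ from every deterministic expression. In particular,
polynomially ambiguous expressions are strictly more expressive than
deterministic ones.
\end{theorem}

\begin{proof}
Over $\{a,b\}$, let $\delta(q_I,\cdot)=q_I\vee q_1$, $\delta(q_1,b)=q_1$, and
$\delta(q_1,a)=\delta(q_2,\cdot)=q_2$. The loop on $q_1$ has weight $1$, and
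all other weights are $0$. Each strongly connected component is a single state,
so the automaton is polynomially ambiguous. A word has value $1$ if it contains
finitely many $a$'s, and value $0$ otherwise.

Given a deterministic expression, consider a reachable bottom component of the
product of its automata. It contains a state $q$ on a cycle labelled $b^c$ for
some $c\geq1$. Let $u$ lead to $q$, and let $av$ lead from $q$ back to $q$. The
words $ub^\omega$ and $u\,b^c\,av\,b^{2c}\,av\,b^{3c}\cdots$ have the same
value in each automaton of the expression, because the factors $av$ have
density $0$. In the automaton above, their values are $1$ and $0$.
\qed
\end{proof}

\section{Conclusion and Future Works}

The polynomial-space bound for mean-payoff automaton expressions does not
depend on determinism. It holds exactly under polynomial ambiguity, and up to
any prescribed error for all alternating automata. We leave two questions open.
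Can the value of a mean-payoff game with partial observation be approximated
when the player is not blind? Does the scaling method also give polynomial
space for the multiplicative comparison problem of~\cite{CD16}?

\newpage
\appendix

\section{Proofs of Section~\ref{sec:scaling}}

\begin{proof}[of Lemma~\ref{lem:step}]
Fix $p$ and $\lambda$, and write ``copy'' for ``$\lambda$-copy''. By (F3),
every word $u$ is a copy of itself with error $\abs u$. By (F1), copies
compose: if $v'$ is a copy of $u'$ at $x$, and $v$ is a copy of $u$ at
$\Phi_{u'}(x)$, then $vv'$ is a copy of $uu'$ at $x$, and the errors add.

For $1\leq k\leq n+1$, let $M_k=(p^2n^n)^{n+1-k}$ and
$\theta_k=400n(n+1-k)/p$. Note that $\theta_k\leq\frac12$. We prove the
following by downward induction on $k$.
\begin{quote}
$(H_k)$\ \ If $\abs u=M_k$ and $\Phi_u(x)$ has $k$ entries that pairwise differ
by more than $40M_k$, then $u$ has a copy at $x$ with error $\theta_kM_k$.
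\end{quote}
For $k=1$ the condition on the entries always holds. The lemma then follows by
cutting $u$ into factors of length $M_1$ and one shorter factor, and composing
their copies.

The statement $(H_{n+1})$ is vacuous. Let $k\leq n$, assume $(H_{k+1})$, and
let $u,x$ be as in $(H_k)$. Write $M=M_k$, $\ell=M_{k+1}$,
$\theta=\theta_{k+1}$, and $r=pn^n$. Then $M=pr\ell$, and $M\geq800\ell$.

\smallskip\noindent{\em Step 1: following $k$ entries.}
Write $u=b_{pr}\cdots b_2b_1$ with $\abs{b_t}=\ell$. Let $x_0=x$ and
$x_t=\Phi_{b_t}(x_{t-1})$, so that $x_{pr}=\Phi_u(x)$. Let $z_{pr}\in\real^k$
list the $k$ given entries in increasing order. Going down from $t=pr$, use
(F2) to choose $z_{t-1}\in\real^k$ whose entries are entries of $x_{t-1}$, with
$\norm{z_t-z_{t-1}}\leq\ell$. Then
\[
\norm{z_t-z_{t'}}\leq\abs{t-t'}\,\ell\leq M
\qquad\text{and}\qquad
\gap(z_t)>38M \qquad\text{for all }t,t'.
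\]
Call $t\in[pr]$ \emph{tight} if $\norm{x_t-z_t\circ c}\leq40\ell$ for some
$c:Q\to[k]$. Fix one such $c$, and call it the \emph{type} of $t$. If $t$ is
not tight, then some entry of $x_t$ is more than $40\ell$ away from all entries
of $z_t$. In that case $x_t$ has $k+1$ entries that pairwise differ by more
than $40\ell$, and by $(H_{k+1})$ the word $b_t$ has a copy at $x_{t-1}$ with
error $\theta\ell$. If no index is tight, we compose these copies and are done.
So assume that some index is tight.

\smallskip\noindent{\em Step 2: loops and links.}
Divide $[pr]$ into $p$ \emph{windows} of $r$ consecutive indices. Let
$\beta_0=0$. As long as there is a tight index greater than $\beta_{j-1}$, let
$\alpha_j$ be the least one, let $c_j$ be its type, and let
$\beta_j\geq\alpha_j$ be the last tight index of type $c_j$ in the window of
$\alpha_j$. Suppose that this defines $\alpha_j,\beta_j$ for $j=1,\dots,h$, and
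put $\alpha_{h+1}=pr$. No pair of a window and a type is used twice. Hence
$h\leq pn^n=r$, and
\begin{equation}\label{eq:few}
h\ell\leq M/p .
\end{equation}
Define the \emph{loops} $e_j=b_{\beta_j}\cdots b_{\alpha_j+1}$ for
$1\leq j\leq h$, and the \emph{links}
$f_j=b_{\alpha_{j+1}}\cdots b_{\beta_j+1}$ for $0\leq j\leq h$. Some of these
words may be empty. We have $u=f_he_h\cdots f_1e_1f_0$, and
$\abs{e_j}\leq r\ell=M/p$.

For $j<h$, the link $f_j$ contains exactly one $b_t$ with $t$ tight, and $f_h$
contains none. Copy that $b_t$ by itself and the others as in Step~1. This
gives a copy $f'_j$ of $f_j$ at $x_{\beta_j}$ with error $\gamma_j$, where
$\gamma_j=\theta\abs{f_j}+\ell$ for $j<h$ and $\gamma_h=\theta\abs{f_h}$. Thus
\begin{equation}\label{eq:links}
\textstyle\sum_{j=0}^h\gamma_j\leq\theta M+h\ell,
\qquad \gamma_j\leq M,\qquad \abs{f'_j}\leq3M .
\end{equation}

\noindent{\em Step 3: loops and links act as translations.}
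Let $d_j=z_{\beta_j}-z_{\alpha_j}$, so that $\norm{d_j}\leq\abs{e_j}$. For
$1\leq j<h$, let $d'_j=\lambda(z_{\alpha_{j+1}}-z_{\beta_j})$, so that
$\norm{d'_j}\leq2M$. We claim that, for all $z$ with $\gap(z)>6M$,
\begin{align}
\norm{\Phi_{e_j}(z\circ c_j)-(z+d_j)\circ c_j}&\leq80\ell
 &&(1\leq j\leq h),\label{eq:loop}\\
\norm{\Phi_{f'_j}(z\circ c_j)-(z+d'_j)\circ c_{j+1}}&\leq\gamma_j+160\ell
 &&(1\leq j<h).\label{eq:link}
\end{align}
By (F1) and the tightness of $\alpha_j$ and $\beta_j$,
inequality~\eqref{eq:loop} holds for $z=z_{\alpha_j}$. By (F1), the tightness
of $\beta_j$ and $\alpha_{j+1}$, and $\lambda\leq2$, inequality~\eqref{eq:link}
holds for $z=\lambda z_{\beta_j}$. Both vectors have gap greater than $19M$,
because $\lambda\geq\frac12$. In both cases the quantity
$2\abs v+\gamma+\norm d$ of the Shift Lemma is at most $10M$, and
$2\abs v\leq6M$. The claim follows from that lemma.

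\smallskip\noindent{\em Step 4: multiplicities of the loops.}
The vectors $v_j=(d_j,\abs{e_j})\in\real^{k+1}$ have norm at most $M/p$. The
polytope
\[
\textstyle\bigl\{\mu\in[\lfloor\lambda\rfloor,\lceil\lambda\rceil]^h \bigm|
\sum_j\mu_jv_j=\lambda\sum_jv_j\bigr\}
\]
is nonempty and is cut out of a box by $k+1$ equations. So it has a vertex with
at most $k+1$ non-integer coordinates. Rounding these gives integers
$m_j\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}\subseteq\{0,1,2\}$ with
\begin{equation}\label{eq:round}
\textstyle\norm{\sum_{j=1}^h(m_j-\lambda)v_j}\leq(k+1)M/p .
\end{equation}
Let $o_j=\sum_{i\leq j}(m_i-\lambda)d_i$, with $o_0=0$. Then $\norm{o_j}\leq M$
for all $j$, and $\norm{o_h}\leq(k+1)M/p$.

\smallskip\noindent{\em Step 5: the copy.}
Let $v=f'_he_h^{m_h}\cdots f'_1e_1^{m_1}f'_0$. We apply the factors of $v$ to
$\lambda x$ from right to left, and compare the result with a reference vector.
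By (F1), the errors of the steps add.
\begin{itemize}
\item The factor $f'_0$ takes $\lambda x$ to
$(\lambda z_{\alpha_1}+o_0)\circ c_1$, with error $\gamma_0+80\ell$.
\item The factor $e_j^{m_j}$ takes $(\lambda z_{\alpha_j}+o_{j-1})\circ c_j$ to
\[
(\lambda z_{\alpha_j}+o_{j-1}+m_jd_j)\circ c_j=(\lambda z_{\beta_j}+o_j)\circ c_j ,
\]
with error $160\ell$. Here~\eqref{eq:loop} is used at most twice, at the
vectors $\lambda z_{\alpha_j}+o_{j-1}+id_j$ with $i\in\{0,1\}$. Their gap
exceeds $19M-4M$.
\item For $1\leq j<h$, the factor $f'_j$ takes
$(\lambda z_{\beta_j}+o_j)\circ c_j$ to
$(\lambda z_{\alpha_{j+1}}+o_j)\circ c_{j+1}$, with error $\gamma_j+160\ell$.
Here~\eqref{eq:link} is used at a vector whose gap exceeds $19M-2M$.
\item The vector $(\lambda z_{\beta_h}+o_h)\circ c_h$ is within
$80\ell+\norm{o_h}$ of $\lambda x_{\beta_h}$, and $f'_h$ takes
$\lambda x_{\beta_h}$ to $\lambda\Phi_u(x)$ with error $\gamma_h$.
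\end{itemize}
By~\eqref{eq:few} and~\eqref{eq:links}, we obtain
\begin{align*}
\norm{\Phi_v(\lambda x)-\lambda\Phi_u(x)}
&\leq\textstyle\sum_j\gamma_j+320h\ell+(k+1)M/p\\
&\leq\theta M+(322+n)M/p\ \leq\ \theta_kM .
\end{align*}
By the last coordinate of~\eqref{eq:round}, we also have
$\bigabs{\abs v-\lambda M}\leq\sum_j\gamma_j+(k+1)M/p\leq\theta_kM$. This
proves $(H_k)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:scaling}]
Write $N=N(n,\eps)$, $T=\abs u$, $T'=\lambda T$, $\xi=x/T$, and $s=1/(4n)$. We
need a word $v$ such that
\begin{equation}\label{eq:normalized}
\norm{\Phi_v(T'\xi)/T'-\Phi_u(T\xi)/T}\leq\eps
\qquad\text{and}\qquad
\bigabs{\abs v/T'-1}\leq\eps .
\end{equation}

First, let $\xi$ be finite. Choose a monotone sequence $T=T_0,T_1,\dots,T_m=T'$
such that $T_0,\dots,T_{m-1}$ is a geometric progression of ratio $2$ or
$\frac12$, and $T_m/T_{m-1}\in[\frac12,2]$. All $T_i$ are at least $N$. Since
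$1-2^{-s}\geq s/2$, we have
\begin{equation}\label{eq:sum}
\textstyle\sum_{i<m}3202\,n^2\,T_i^{-s}\ \leq\ 3202\,n^2\cdot8n\cdot N^{-s}\ \leq\ \eps .
\end{equation}
We construct words $u_0=u,u_1,\dots,u_m$ such that each of the quantities
$\Phi_{u_i}(T_i\xi)/T_i$ and $\abs{u_i}/T_i$ changes by at most
$3202\,n^2T_i^{-s}$ from $i$ to $i+1$. By~\eqref{eq:sum}, the word $v=u_m$ then
satisfies~\eqref{eq:normalized}.

Suppose that $u_0,\dots,u_i$ have been constructed. By~\eqref{eq:sum}, we have
$\abs{u_i}\leq2T_i$. Let $p=\lfloor T_i^s\rfloor$. Since $T_i\geq N$, we have
$p\geq800n^2$, $p\geq T_i^s/2$, and $n^{n^2}\leq T_i^{1/4}$. By
Lemma~\ref{lem:step}, $u_i$ has a $(T_{i+1}/T_i)$-copy $u_{i+1}$ at $T_i\xi$
with error at most
\[
1600\,n^2\,T_i^{1-s}+T_i^{1/2}\,T_i^{1/4}\ \leq\ 1601\,n^2\,T_i^{1-s}.
\]
Dividing by $T_{i+1}\geq T_i/2$ gives the required bound.

Second, let $\xi$ have infinite entries, and let $R\geq0$ bound the absolute
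values of its finite entries. Replace $\pm\infty$ by $\pm(R+6)$ to get a finite
vector $\hat\xi$, and take $v$ satisfying~\eqref{eq:normalized} for $\hat\xi$.
Let $f=\Phi_u(T\hat\xi)/T$ and $f'=\Phi_v(T'\hat\xi)/T'$. The entries of $f$
and $f'$ are max-min combinations of terms $r+\hat\xi(q)$ with $\abs r\leq2$.
Let $\psi$ map the numbers above $R+3$ to $+\infty$, map those below $-R-3$ to
$-\infty$, and fix the others. Then $\psi(r+\hat\xi(q))=r+\xi(q)$, and $\psi$
commutes with $\max$ and $\min$. Hence $\psi(f)=\Phi_u(T\xi)/T$ and
$\psi(f')=\Phi_v(T'\xi)/T'$. No entry of $f$ or $f'$ has absolute value
strictly between $R+2$ and $R+4$, and $\norm{f-f'}\leq\eps\leq1$. So $\psi(f)$
and $\psi(f')$ have the same infinite entries, and their finite entries differ
by at most $\eps$. Thus $v$ satisfies~\eqref{eq:normalized} for $\xi$.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec:cert}}

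Given a factorization $w=u_0u_1\cdots$, let $T_i=\abs{u_0\cdots u_{i-1}}$. For
a run over $w$, let $q_i$ be its state after $T_i$ steps, and let $s_i$ be the
total weight of these steps.

\begin{proof}[of Lemma~\ref{lem:sound}]
Since $\sum_{k<i}\ell_k=\tau_i-\tau_0$, we have
$(\tau_i-\tau_0)/2\leq T_i\leq(1+\gamma)\tau_i$. We say that Max \emph{follows}
a track in block $i$ if he plays optimally for
$\Phi_{u_i}(\ell_{i+1}x_i)(q_i)$. This ensures
\begin{equation}\label{eq:follow}
s_{i+1}+\ell_{i+1}\,x_i(q_{i+1})\ \geq\ s_i+\ell_i\,y_i(q_i)-\gamma\ell_i .
\end{equation}

\noindent{\em Case $\LimSupAvg$.}
Max follows the only track. Consider any outcome. By (S1)
and~\eqref{eq:follow}, we have $y_i(q_i)>-\infty$ for all $i$. Let $a-1$ be a
checkpoint. By (S3), $\ell_ay_a(q_a)=\tau_a$, and so
$s_a+\ell_ay_a(q_a)\geq\tau_a-T_a\geq-\gamma\tau_a$. Let $b\geq a$ be the least
index with $x_b(q_{b+1})\leq0$. By (S3), it exists and no $i$ with $a\leq i<b$
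is a checkpoint. For these $i$, rule (S2) gives
$x_i(q_{i+1})\leq y_{i+1}(q_{i+1})$. Chaining~\eqref{eq:follow} from $a$ to $b$
yields
\[
s_{b+1}\ \geq\ s_{b+1}+\ell_{b+1}x_b(q_{b+1})
\ \geq\ -\gamma\tau_a-\gamma(\tau_{b+1}-\tau_a)\ =\ -\gamma\tau_{b+1}.
\]
This happens for infinitely many $b$, so the outcome has value at least
$-2\gamma$.

\smallskip\noindent{\em Case $\LimInfAvg$.}
Max starts on track $2n$. After following track $j$ in block $i$, he moves to
track $j-1$ if $i$ is a checkpoint and $x^j_i(q_{i+1})=+\infty$. Otherwise he
stays on track $j$. By the rules and~\eqref{eq:follow}, this is well defined,
and $y^j_i(q_i)>-\infty$ always holds for the current track $j$.

In any outcome, Max stays on one track $j$ from some block $a$ on. By (I3),
$x^j_i(q_{i+1})\leq y^j_{i+1}(q_{i+1})$ for all $i\geq a$. Suppose that
$y^j_i(q_i)=+\infty$ for some $i\geq a$. By~\eqref{eq:follow} and induction,
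$x^j_k(q_{k+1})=+\infty$ for all $k\geq i$, so Max would change track at the
next checkpoint. Hence $y^j_i(q_i)$ is finite for all $i\geq a$, and it is at
most $0$ by (I1). Chaining~\eqref{eq:follow} gives $s_i\geq-C-\gamma\tau_i$ for
all $i\geq a$, where $C$ depends only on the outcome. Within block $i$, the
total weight drops by at most
$\abs{u_i}\leq\frac32\eta\tau_i\leq\frac32\gamma\tau_i$. So it is at least
$-C-\frac52\gamma\tau_i$ throughout that block. As
$T_i\geq(\tau_i-\tau_0)/2$, the outcome has value at least $-5\gamma$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:complete}]
It suffices to construct a certificate whose finite entries lie in $[-2K,K]$
and whose tracks satisfy
\begin{equation}\label{eq:exact}
\ell_i\,y_i\leq\Phi_{u_i}(\ell_{i+1}x_i)\qquad\text{for all } i .
\end{equation}
Indeed, round all finite entries down to multiples of $\eta$. Rounding is
monotone and fixes $-2K$, $0$ and $K$, so it preserves the rules. By (F1), it
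lowers the right side of~\eqref{eq:exact} by at most
$\eta\ell_{i+1}\leq2\eta\ell_i$. Also
$0\leq\ell_i-\abs{u_i}<1\leq\eta\ell_i$. So the rounded certificate is
discrete and is realized with tolerance $2\eta$.

A \emph{node} is a pair $(i,q)$. It stands for being in state $q$ at the start
of block $i$.

\smallskip\noindent{\em Case $\LimSupAvg$.}
Let $W_i$ be the set of states $q$ such that, from $(i,q)$, Max can ensure
$\limsup_k(s_k-s_i)=+\infty$. This objective does not depend on finite
prefixes, so a strategy that ensures it also ensures $q_k\in W_k$ for all
$k\geq i$.

We have $q_I\in W_0$. Indeed, Max has a strategy under which every outcome has
total weight at least $2\eta t$ after $t$ steps, for infinitely many $t$. If
$T_i\leq t<T_{i+1}$ for such a $t$, then $s_i\geq2\eta T_i-\ell_i$. This bound
tends to infinity, since $\tau_i-\tau_0-i\leq T_i\leq\tau_i$ implies
$\eta T_i/\ell_i\to1$.

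We define the checkpoints one at a time. Let $a=0$, or let $a-1$ be the last
checkpoint defined. From each $q\in W_a$, Max can stay in the sets $W_k$ and
force $s_k-s_a\geq\tau_a$ for some $k>a$. By K\"onig's lemma, there is
$b\geq a$ such that he can do so with $k\leq b+1$, from every $q\in W_a$. Make
$b$ the next checkpoint. For $i=b,b-1,\dots,a$, define
\[
X_i(q)=\begin{cases}
-\infty&\text{if }q\notin W_{i+1},\\
0&\text{if }q\in W_{i+1},\ i=b,\\
\max(0,Y_{i+1}(q))&\text{if }q\in W_{i+1},\ i<b,
\end{cases}
\]
and let $Y_i$ be $\Phi_{u_i}(X_i)$ on $W_i$ and $-\infty$ elsewhere. For
$q\in W_i$, the number $Y_i(q)$ is the value of the following game from
$(i,q)$: Max must stay in the sets $W_k$ until he stops, he stops at an index
$k$ of his choice with $i<k\leq b+1$, and he receives $s_k-s_i$. Hence
$Y_i\geq-\ell_i$ on $W_i$, and $Y_a\geq\tau_a$ on $W_a$.

Let $y_i=\min(K,Y_i/\ell_i)$ and $x_i=\min(K,X_i/\ell_{i+1})$. The finite
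entries lie in $[-1,K]$, and (S1)--(S3) hold by construction.
Inequality~\eqref{eq:exact} follows from (F4) with $c=\tau_{i+1}$, because
$\tau_{i+1}-\abs{u_i}\geq\tau_i$.

\smallskip\noindent{\em Case $\LimInfAvg$.}
We define sets of nodes $\emptyset=U^0\subseteq U^1\subseteq\cdots$, and for
$j\geq1$ vectors $z^j_i\in\ereal^Q$. Given $U^{j-1}$, consider the system
\begin{equation}\label{eq:energy}
z_i(q)=\begin{cases}
+\infty&\text{if }(i,q)\in U^{j-1},\\
\min\bigl(0,\Phi_{u_i}(z_{i+1})(q)\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
Let $z^{j,0}$ be $+\infty$ on $U^{j-1}$ and $0$ elsewhere, and obtain
$z^{j,h+1}$ by evaluating the right side of~\eqref{eq:energy} at $z^{j,h}$. By
(F1), this sequence decreases pointwise to a solution $z^j$. Let
$U^j=\{(i,q)\mid z^j_i(q)>-\infty\}$. The following hold by induction on $j$.
\begin{enumerate}
\item[(i)] From a node in $U^j$, Max can force the next node to be in $U^j$.
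\item[(ii)] From a node outside $U^j$, Min can force the next node to be
outside $U^j$.
\item[(iii)] If $j\geq1$, then $z^j_i\leq\Phi_{u_i}(z^j_{i+1})$ for all $i$.
\end{enumerate}
For $j=0$ there is nothing to prove. For $j\geq1$, property (iii) holds on
$U^{j-1}$ by (i) for $j-1$, and elsewhere by~\eqref{eq:energy}. It implies (i).
If $z^j_i(q)=-\infty$, then $\Phi_{u_i}(z^j_{i+1})(q)=-\infty$, which
gives~(ii).

Next, $U^{n+1}=U^n$. From a node of $U^j\setminus U^{j-1}$, let Max play
according to (i) for $j$, and Min according to (ii) for $j-1$. The outcome
stays in $U^j\setminus U^{j-1}$. So each nonempty difference contains a node
$(i,q)$ for every large $i$. The differences are disjoint, so at most $n$ of
them are nonempty. Since $U^j$ is determined by $U^{j-1}$, the sequence is
constant after the first empty difference.

Next, $(0,q_I)\in U^n$. We claim that if $z^{n+1,h}_i(q)\leq-c$ for a real $c$,
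then from $(i,q)$ Min can force, within $h$ blocks, a node $(k,q_k)\notin U^n$
with $s_k-s_i\leq-c$. The hypothesis implies $(i,q)\notin U^n$, so for $c\leq0$
we take $k=i$. If $c>0$, then $h\geq1$, and by~\eqref{eq:energy} Min can force
$z^{n+1,h-1}_{i+1}(q_{i+1})\leq-c-(s_{i+1}-s_i)$. The claim follows by
induction on $h$. At every node outside $U^n=U^{n+1}$, we have
$z^{n+1,h}\leq-1$ for some $h$. So if $(0,q_I)\notin U^n$, then Min can use the
claim repeatedly with $c=1$, and force $s_k\leq0$ for infinitely many $k$. This
contradicts $L_A(w)>0$.

We now define the tracks, as $y^j_i=Y^j_i/\ell_i$ and $x^j_i=X^j_i/\ell_{i+1}$.
For $j\in[n]$, let $S^j_i=\{q\mid z^j_i(q)\geq-2\tau_i\}$.

\smallskip\noindent{\em Odd tracks.}
Let $Y^{2j-1}_i$ be $z^j_i$ on $S^j_i$ and $-\infty$ elsewhere, and let
$X^{2j-1}_i=Y^{2j-1}_{i+1}$. The finite entries of this track lie in $[-2K,0]$.
Let $q\in S^j_i$. By (iii), from $(i,q)$ Max can force
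$s_{i+1}-s_i+z^j_{i+1}(q_{i+1})\geq z^j_i(q)$. Then
$z^j_{i+1}(q_{i+1})\geq-2\tau_i-\ell_i\geq-2\tau_{i+1}$, so
$q_{i+1}\in S^j_{i+1}$. This proves~\eqref{eq:exact} for the odd tracks.

\smallskip\noindent{\em Checkpoints and even tracks.}
Let $a=0$, or let $a-1$ be the last checkpoint defined. Choose the next
checkpoint $b\geq a$ so that $z^j_a(q)\geq-\tau_{b+1}$ whenever $j\in[n]$ and
$(a,q)\in U^j$. Let $X^{2j}_b$ be $+\infty$ on $S^j_{b+1}$ and $-\infty$
elsewhere. Going down from $b$, let $Y^{2j}_i=\Phi_{u_i}(X^{2j}_i)$ for
$a\leq i\leq b$, and $X^{2j}_i=Y^{2j}_{i+1}$ for $a\leq i<b$. All these entries
are infinite, and~\eqref{eq:exact} holds with equality. If $(a,q)\in U^j$, then
by (iii) Max can force
\[
z^j_{b+1}(q_{b+1})\ \geq\ z^j_a(q)-\abs{u_a\cdots u_b}\ \geq\ -2\tau_{b+1}.
\]
Therefore
\begin{equation}\label{eq:entry}
Y^{2j}_a(q)=+\infty\qquad\text{whenever }(a,q)\in U^j .
\end{equation}

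\noindent{\em The rules.}
Rule (I1) follows from~\eqref{eq:energy}, and from~\eqref{eq:entry} at
$(0,q_I)\in U^n$. For (I3), we have $x^j_i=y^j_{i+1}$ except on even tracks at
checkpoints, where every entry of $x^j_i$ other than $+\infty$ is $-\infty$.
For (I2), let $b$ be a checkpoint. If $X^{2j}_b(q)=+\infty$, then
$q\in S^j_{b+1}$, so $Y^{2j-1}_{b+1}(q)>-\infty$. If $X^{2j-1}_b(q)=+\infty$,
then $(b+1,q)\in U^{j-1}$. So $j>1$, and $Y^{2j-2}_{b+1}(q)=+\infty$
by~\eqref{eq:entry}.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec:main}}

The proof of Lemma~\ref{lem:rational} uses three published results.
\begin{enumerate}
\item[(R1)] An alternating B\"uchi automaton with $m$ states is equivalent to a
nondeterministic B\"uchi automaton with $2^{O(m)}$ states~\cite{MH84}.
\item[(R2)] Consider a finite strongly connected graph with at least one edge
and with weights in $\rat^D$. Let $S$ be the set of mean weights of its simple
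cycles. The vectors of coordinatewise $\LimInfAvg$ values of its infinite paths
form the set $F_{\min}(\conv(S))$ of all coordinatewise minima of nonempty
finite subsets of the convex hull of $S$. This is Lemma~2 of~\cite{CDEHR10},
for the deterministic automata whose letters select outgoing edges.
\item[(R3)] A finite optimum of a rational linear program is a rational number
of size polynomial in the size of the program~\cite[Chapter~10]{Sch86}.
\end{enumerate}

\begin{proof}[of Lemma~\ref{lem:rational}]
Let $A$ be an automaton of $E$ with $n$ states. Call a tuple
$(\pi_1,\dots,\pi_n)$ of runs over $w$ a \emph{cover} if Max has a strategy
under which every outcome is, at infinitely many positions, in the same state
as one of the $\pi_j$. We have
\begin{equation}\label{eq:cover}
L_A(w)=\max\{\min\nolimits_j\Val(\pi_j)\mid(\pi_1,\dots,\pi_n)\text{ is a cover}\}.
\end{equation}
Indeed, by Lemma~\ref{lem:tails}, every outcome of such a strategy is
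equivalent to some $\pi_j$, which gives $L_A(w)\geq\min_j\Val(\pi_j)$. By the
same lemma, the runs over $w$ take finitely many values, so Max has an optimal
strategy. Choose one of its outcomes from each equivalence class that contains
one, and repeat some of them to get $n$ runs. This is a cover for which
equality holds.

Encode $w$ and $n$ runs as a word over $\Sigma\times Q^n$, where each letter
lists the states that the runs enter. Consider the alternating B\"uchi
automaton with states $Q\times\{0,1\}$, initial state $(q_I,0)$, and accepting
states $Q\times\{1\}$. From $(q,b)$, on the letter $(a,p_1,\dots,p_n)$, it uses
the formula $\delta(q,a)$ with each $q'$ replaced by $(q',1)$ if
$q'\in\{p_1,\dots,p_n\}$, and by $(q',0)$ otherwise. It accepts the encoding of
a tuple of runs iff the tuple is a cover. Apply (R1) to it. Then add a
component in $Q^n$ that stores the last states listed and allows only
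transitions of $A$.

Take the product of these automata over all occurrences of automata in $E$,
synchronized on $\Sigma$. The result is a finite graph $H$ with at most
$2^{\mathrm{poly}(s)}$ vertices and one B\"uchi set per occurrence. Its edges
carry weights in $\rat^D$, with one coordinate for each guessed run, so
$D\leq s$. Its accepting paths describe exactly the words together with one
cover per occurrence. Let $g:\real^D\to\real$ be obtained from $E$ by replacing
each occurrence by the minimum of its coordinates. Let $V$ be the set of value
vectors of accepting paths, where each coordinate is evaluated by the value
function of its automaton. By~\eqref{eq:cover} and monotonicity,
$\sup L_E=\sup_Vg$, and the first supremum is attained if the second is.

Negate the weights in the $\LimSupAvg$ coordinates, and negate the
corresponding arguments of $g$. All coordinates are now evaluated by
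$\LimInfAvg$. Call a strongly connected component of $H$ \emph{good} if it is
reachable, has an edge, and meets every B\"uchi set. Every accepting path
eventually stays in a good component. Conversely, take an infinite path in a
good component. Prefix it with a path from an initial vertex, and insert after
steps $1,2,4,8,\dots$ a closed walk of bounded length through all B\"uchi sets.
The new path is accepting. It has the same values, because only $O(\log t)$ of
its first $t$ edges are new. By (R2),
\[
V=\bigcup_{C\text{ good}}F_{\min}(\conv(S_C)),
\]
where $S_C$ is the set of mean weights of the simple cycles in $C$. A
coordinatewise minimum in $\real^D$ needs at most $D$ points, so each set in
this union is a continuous image of $\conv(S_C)^D$. Thus $V$ is compact, and
$g$ attains its maximum at some $\xi\in F_{\min}(\conv(S_C))$.

Choose $p_1,\dots,p_D\in\conv(S_C)$ with $p_i(j)\geq p_j(j)=\xi_j$ for all
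$i,j$. By Carath\'eodory's theorem, each $p_i$ is a convex combination of at
most $D+1$ points of $S_C$. Fix these points, and regard the coefficients as
unknowns, subject to the following constraints:
\begin{itemize}
\item the coefficients of each $p_i$ are nonnegative and sum to $1$;
\item $p_i(j)\geq p_j(j)$ for all $i,j$;
\item in the evaluation of $g(p_1(1),\dots,p_D(D))$, each $\max$ and $\min$ is
attained by one fixed argument that attains it at $\xi$.
\end{itemize}
Once every $\max$ and $\min$ is replaced by its fixed argument, these
constraints are linear, and so is the objective $g(p_1(1),\dots,p_D(D))$. Every
solution gives a point of $V$, and $\xi$ is one of these points. So the optimum
of this linear program is $\max_Vg$.

The program has polynomially many unknowns and constraints. A point of $S_C$ is
an average of at most $2^{\mathrm{poly}(s)}$ weight vectors, and all weights
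have a common denominator with polynomially many bits. So the program has size
polynomial in $s$, and (R3) concludes the proof.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:jsr}]
After scaling, assume that the finite entries lie in $[-1,1]$ and that
$\eps\leq\frac12$. Consider the nondeterministic automaton over the alphabet
$\mathcal M$ with states $1,\dots,n$ and a sink. On the letter $M$, it has a
transition of weight $M_{ij}$ from $i$ to $j$ whenever this entry is finite,
and a transition of weight $0$ from every state to the sink. Let $x$ be
$-\infty$ at the sink and $0$ elsewhere. Then $\lambda x=x$ for all
$\lambda>0$, and $\mu(u)$ is the largest entry of $\Phi_u(x)$.

Let $N=N(n+1,\eps)$, and let $J$ be the least value of $\mu(v)/\abs v$ for
$1\leq\abs v\leq2N$. Clearly $\jsr(\mathcal M)\leq J$. Since
$\mu(u^k)\leq k\mu(u)$, the infimum that defines $\jsr(\mathcal M)$ can be
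restricted to words $u$ with $\abs u\geq N$. For such a word, let
$\alpha=\mu(u)/\abs u$. Theorem~\ref{thm:scaling} with $\lambda=N/\abs u$ gives
a word $v$ with $\bigabs{\abs v-N}\leq\eps N$ and $\mu(v)\leq(\alpha+\eps)N$.
If $\alpha=-\infty$, then $J=-\infty$. Otherwise $\abs\alpha\leq1$, and
\[
\mu(v)\ \leq\ \alpha\abs v+2\eps N\ \leq\ (\alpha+4\eps)\abs v .
\]
Hence $\jsr(\mathcal M)\leq J\leq\jsr(\mathcal M)+4\eps$. Whether $J=-\infty$,
or $J$ is below a given rational, can be decided in polynomial space by
guessing $v$ letter by letter and keeping only its length and its product.
Binary search gives $J$ up to $\eps$. Running this procedure with $\eps/5$ in
place of $\eps$ proves the corollary.
\qed
\end{proof}

\end{document}
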